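\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Ha}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title[Nuclear Hypergraph $C^\ast$-Algebras]{A Complete Characterization of Nuclear Hypergraph $C^\ast$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $C^\ast$-algebra of a finite hypergraph is nuclear if and only if it is exact, if and only if the hypergraph has none of the four forbidden minors of Sch\"afer and Weber. This settles their conjecture. We also give a criterion that can be checked in polynomial time and extends to locally finite hypergraphs. Up to Morita equivalence, every nuclear hypergraph $C^\ast$-algebra is an extension of a graph $C^\ast$-algebra by a type I algebra. The key step is that the $C^\ast$-algebra of a bipartite graph of maximal degree $d$ without a subgraph $K_{2,3}$ is $2^{d-1}$-subhomogeneous, a bound which is optimal.
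\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Trieb, Weber and Zenner \cite{TWZ} extended the construction of graph $C^\ast$-algebras to hypergraphs, in which the source and the range of an edge are sets of vertices. The resulting class contains full free products such as $C(S^1) *_\C \C^2$, so nuclearity is no longer automatic.

Sch\"afer and Weber \cite{SW} studied this phenomenon by means of a minor relation $\leq$ and four forbidden minors. They reduce any finite hypergraph $\Ha\Gamma$ to a minor $\Ha\Delta$ without affecting nuclearity. If $\Ha\Delta$ has a forbidden minor, then $C^\ast(\Ha\Gamma)$ is not nuclear. Otherwise $\Ha\Delta$ is undirected, and they conjecture that the algebra is nuclear \cite[Remark 2.6]{SW}. Sch\"afer \cite{S1, S2} continued this work in the language of bipartite graphs $G$, where the conjecture says that $C^\ast(G)$ is nuclear whenever $G$ does not contain $K_{2,3}$. He proved this for hypercubes and recorded the general case as \cite[Problem 1.2]{S2}. The following question thus remained:
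\begin{center}
\textit{Do the four forbidden minors account for all non-nuclear $C^\ast(\Ha\Gamma)$?}
\end{center}
We show that they do, and that they can be looked for in $\Ha\Gamma$ itself. The answer takes the form of a dichotomy. Either $C^\ast(\Ha\Gamma)$ is built from a graph algebra and a subhomogeneous algebra, or every separable $C^\ast$-algebra is a quotient of one of its subalgebras. A direct combinatorial test decides between the two cases.

For bipartite graphs we start from the sign rule for squares that Sch\"afer used for hypercubes \cite[Section 3]{S2}. His proof goes on to show that the vertex corners are commutative, which fails in general (Example \ref{exa_code}). We construct instead a family of central elements, generalizing the central element $(p-q)^2$ of the algebra of two projections. Once their values are fixed, the lines spanned by paths form a regular graph in which any two vertices have zero or two common neighbors. By a counting argument of Mulder \cite{Mu}, such a graph is finite.

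For directed hypergraphs we encode the relations in a bipartite graph with labelled vertices. This setting also contains the separated graph algebras of Ara and Goodearl \cite{AG}. Exactness of those was studied by Duncan \cite{D1, D2}, and for their tame quotients by Lolk \cite{L2}. Our active vertices are close in spirit to the choice paths in \cite{L1}, and the idea of reorienting edges to obtain an ordinary graph appears in \cite{D2, L1}.

\textbf{Section \ref{sec_main}} contains the definitions and the statements. In \textbf{Section \ref{sec_norm}} we pass from hypergraphs to labelled graphs and normalize the latter. \textbf{Section \ref{sec_bip}} treats bipartite graphs without $K_{2,3}$. In \textbf{Section \ref{sec_core}} we split off a graph algebra and obtain the nuclear half of the dichotomy. \textbf{Section \ref{sec_obs}} proves the other half and assembles the main theorems. Examples and remaining problems follow in \textbf{Sections \ref{sec_exa}} and \textbf{\ref{sec_pro}}.

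\section{Main Definitions and Main Results}
\label{sec_main}

\subsection{Notation}

A \emph{subquotient} of a $C^\ast$-algebra is a quotient of a $C^\ast$-subalgebra. We put
\[ D := \C^2 *_\C \C^3 = C^\ast(\Z_2 * \Z_3). \]
Since $D$ contains $C^\ast(\mathbb F_\infty)$, every separable $C^\ast$-algebra is a subquotient of $D$. Exactness passes to subquotients, so an algebra with subquotient $D$ is not exact. We refer to \cite{Bl, BO} for these facts and for the standard permanence properties of nuclearity, exactness and the UCT. Matrix units are written $E_{ij}$.

Undirected graphs are simple, countable and locally finite, and have no isolated vertices. We write $x \sim y$ for adjacency and $\cN(x)$ for the set of neighbors of $x$. For directed graphs we use the convention $s_e^\ast s_e = p_{r(e)}$.

\subsection{Main Definitions}

A \emph{hypergraph} $\Ha\Gamma$ consists of countable sets $E^0$, $E^1$ and, for each $e \in E^1$, subsets $s(e) \neq \emptyset$ and $r(e)$ of $E^0$. It is \emph{undirected} if all $r(e)$ are empty. It is \emph{locally finite} if all $s(e)$ and $r(e)$ are finite and each vertex lies in only finitely many $s(e)$. A \emph{sink} is a vertex that lies in no $s(e)$. The next definition is \cite[Definition 2.2]{SW}. It is stated there for finite hypergraphs, but its sums are finite in the locally finite case as well.

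\begin{definition}[hypergraph $C^\ast$-algebra]
For locally finite $\Ha\Gamma$, the algebra $C^\ast(\Ha\Gamma)$ is universal for mutually orthogonal projections $p_v$ ($v \in E^0$) and partial isometries $s_e$ ($e \in E^1$) with
\begin{enumerate}[label=(HR\arabic*), leftmargin=*]
\item $s_e^\ast s_f = \delta_{ef} \sum_{v \in r(e)} p_v$ if $r(e) \neq \emptyset$, and $s_e^\ast s_f = \delta_{ef} s_e$ if $r(e) = \emptyset$,
\item $s_e s_e^\ast \leq \sum_{v \in s(e)} p_v$,
\item $p_v \leq \sum_{e : v \in s(e)} s_e s_e^\ast$ if $v$ is not a sink.
\end{enumerate}
\end{definition}

For a finite bipartite graph $G$ with sides $U$ and $V$, the algebra $C^\ast(G)$ is universal for two partitions of unity $(p_u)_{u \in U}$ and $(p_v)_{v \in V}$ with $p_u p_v = 0$ for $u \not\sim v$. It is the algebra of the undirected hypergraph with $E^0 = U$, $E^1 = V$ and $s(v) = \cN(v)$, see \cite{S1}.

\begin{definition}[labelled graph]
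A \emph{labelled graph} $\cG = (G, \Lambda, \ell)$ consists of a bipartite graph $G$, a countable set $\Lambda$ and a map $\ell$ from the vertices of $G$ to $\Lambda$. It is \emph{finite} if $G$ and $\Lambda$ are. The algebra $A(\cG)$ is universal for mutually orthogonal projections $P_n$ ($n \in \Lambda$) and elements $T_{xy}$ ($x \sim y$) with
\begin{enumerate}[label=(L\arabic*), leftmargin=*]
\item $T_{xy}^\ast = T_{yx}$ and $T_{xy} = P_{\ell(x)} T_{xy} P_{\ell(y)}$,
\item $\sum_{y \in \cN(x) \cap \cN(z)} T_{xy} T_{yz} = \delta_{xz} P_{\ell(x)}$ for all vertices $x, z$.
\end{enumerate}
If $\Lambda$ is the vertex set and $\ell$ the identity, we write $A(G)$.
\end{definition}

By (L2) the $T_{xy}$ are contractions, so $A(\cG)$ exists. Any sum of distinct $P_n$ converges strictly to a multiplier.

\begin{definition}[labelled graph of a hypergraph]
Let $\Ha\Gamma$ be locally finite. Put $\bar r(e) = r(e)$ if $r(e) \neq \emptyset$, and $\bar r(e) = \{e\}$ otherwise. The labelled graph $\cG(\Ha\Gamma)$ is given as follows.
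\begin{itemize}
\item Its vertices are the non-sinks $v \in E^0$ and the pairs $(e,n)$ with $e \in E^1$, $n \in \bar r(e)$.
\item $v \sim (e,n)$ holds if and only if $v \in s(e)$.
\item $\Lambda = E^0 \sqcup \{e \in E^1 : r(e) = \emptyset\}$, with $\ell(v) = v$ and $\ell(e,n) = n$.
\end{itemize}
\end{definition}

\begin{definition}[normal form]
An edge of $\cG$ is \emph{isolated} if both ends have degree one. It is a \emph{loop} if it is isolated and its ends have the same label. We call $\cG$ \emph{normal} if every isolated edge is a loop.

In general, view each isolated edge $xy$ as joining $\ell(x)$ to $\ell(y)$, and choose a spanning tree in each component of the resulting multigraph on $\Lambda$. Delete the tree edges and their ends from $G$, and identify all labels in the same tree. The outcome is normal and is called a \emph{normal form} of $\cG$.
\end{definition}

\begin{definition}[obstructions]
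Let $\cG$ be normal. A vertex is \emph{basic} if it has degree at least two or is an end of a loop. The \emph{active} and the \emph{exposed} vertices form the smallest sets such that
\begin{itemize}
\item every basic vertex is active,
\item $y$ is exposed if $\ell(y) = \ell(x)$ for some active $x \neq y$,
\item a vertex of degree one is active if its neighbor is exposed.
\end{itemize}
An \emph{obstruction} is one of the following:
\begin{enumerate}[label=(O\arabic*), leftmargin=*]
\item two distinct vertices with three common neighbors, i.e.\ a subgraph $K_{2,3}$,
\item an edge which is not a loop and has two exposed ends,
\item an exposed vertex which has degree at least three or lies on a $4$-cycle,
\item three distinct active vertices with the same label.
\end{enumerate}
\end{definition}

Informally, an active vertex $x$ contributes a non-trivial operator to the corner cut out by $P_{\ell(x)}$, and the contributions of different vertices can be rotated against each other. For a finite hypergraph, a normal form, its active vertices and its obstructions can all be computed in polynomial time directly from the definitions.

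\subsection{Main Results}

The minor relation $\leq$ on finite hypergraphs \cite[Definition 3.1]{SW} is generated by deletion of vertices and edges, edge contraction, edge cutting, source separation and range decomposition. The only operations we apply ourselves are deletion of an edge and deletion of a vertex, which removes it from all sources and ranges. The forbidden minors are listed in Table \ref{tab_minors}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|l}
 & $E^0$ & $E^1$ & source of each edge & ranges \\ \hline
$\Ha\Gamma_1$ & $v_1, v_2, v_3$ & $e, f$ & $E^0$ & all empty \\
$\Ha\Gamma_2$ & $v_1, v_2$ & $e, f, g$ & $E^0$ & all empty \\
$\Ha\Gamma_3$ & $v, w$ & $e, f$ & $E^0$ & $r(e) = \emptyset$, $r(f) = \{w\}$ \\
$\Ha\Gamma_4$ & $v_1, v_2, w$ & $e, f$ & $\{v_1, v_2\}$ & $r(e) = r(f) = \{w\}$
\end{tabular}
\medskip
\caption{The forbidden minors of \cite{SW}}
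\label{tab_minors}
\end{table}

\begin{thm} \label{thm_main}
For a finite hypergraph $\Ha\Gamma$ the following are equivalent:
\begin{enumerate}
\item $C^\ast(\Ha\Gamma)$ is nuclear.
\item $C^\ast(\Ha\Gamma)$ is exact.
\item None of $\Ha\Gamma_1, \dots, \Ha\Gamma_4$ is a minor of $\Ha\Gamma$.
\item One, equivalently every, normal form of $\cG(\Ha\Gamma)$ has no obstruction.
\end{enumerate}
If they hold, then $C^\ast(\Ha\Gamma)$ has an ideal that is Morita equivalent to a subhomogeneous algebra, with quotient Morita equivalent to the $C^\ast$-algebra of a finite graph. Moreover, $C^\ast(\Ha\Gamma)$ then satisfies the UCT and has finite nuclear dimension. If they fail, then every separable $C^\ast$-algebra is a subquotient of $C^\ast(\Ha\Gamma)$.

Conditions (1), (2) and (4) are equivalent for all locally finite hypergraphs.
\end{thm}

Applied to the reduced hypergraph $\Ha\Delta$, this proves the conjecture of \cite[Remark 2.6]{SW}. In the undirected case we obtain a sharp quantitative statement, which answers \cite[Problem 1.2]{S2}.

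\begin{thm} \label{thm_bip}
Let $G$ be a finite bipartite graph of maximal degree $d$. Then $C^\ast(G)$ is nuclear if and only if $G$ has no subgraph $K_{2,3}$. In that case every irreducible representation of $C^\ast(G)$ has dimension at most $2^{d-1}$, and the decomposition rank of $C^\ast(G)$ is at most $d-1$. For every $d$, the hypercube $Q_d$ attains both bounds.
\end{thm}

The necessity of the condition and the description of $C^\ast(Q_d)$ are known \cite{SW, S1, S2}. The sufficiency and the two upper bounds are new. Behind Theorem \ref{thm_main} is the following result on labelled graphs.

\begin{thm} \label{thm_lab}
Let $\cG'$ be a normal form of a labelled graph $\cG$.
\begin{enumerate}
\item If $\cG'$ has no obstruction, then $A(\cG)$ has a type I ideal whose quotient is Morita equivalent to the $C^\ast$-algebra of a row-finite graph. In particular, $A(\cG)$ is nuclear and satisfies the UCT.
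\item If in addition $\cG$ is finite with all degrees at most $d$, where $d \geq 2$, then the graph can be taken finite, the ideal Morita equivalent to a subhomogeneous algebra, and $\dim_{\mathrm{nuc}} A(\cG) \leq d+2$.
\item If $\cG'$ has an obstruction, then $D$ is a subquotient of $P_n A(\cG) P_n$ for some label $n$. In particular, $A(\cG)$ is not exact.
\end{enumerate}
\end{thm}

The results of \cite{SW} enter only in the equivalence of condition (3) of Theorem \ref{thm_main} with the other three. We need them in the following form.

\begin{thm}[{\cite[Theorems 3.3 and 2.5]{SW}}] \label{thm_SW}
Let $\Ha\Gamma$ be a finite hypergraph.
\begin{enumerate}
\item If $\Ha\Delta \leq \Ha\Gamma$ and $C^\ast(\Ha\Gamma)$ is exact, then $C^\ast(\Ha\Delta)$ is exact.
\item There is $\Ha\Delta \leq \Ha\Gamma$ such that $C^\ast(\Ha\Gamma)$ is nuclear if and only if $C^\ast(\Ha\Delta)$ is, and such that $\Ha\Delta$ is undirected or has a forbidden minor.
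\end{enumerate}
\end{thm}

\section{Labelled Graphs and Normalization}
\label{sec_norm}

Both constructions of the previous section preserve the $C^\ast$-algebra up to Morita equivalence. They play the roles of range decomposition and edge contraction in \cite{SW}.

\begin{proposition} \label{prop_corner}
Let $\Ha\Gamma$ be locally finite, $A = A(\cG(\Ha\Gamma))$ and $P = \sum_{v \in E^0} P_v$. Then $C^\ast(\Ha\Gamma) \cong PAP$, this corner is full, and each $P_n A P_n$ embeds into it.
\end{proposition}

\begin{proof}
Put $t_{e,n} = \sum_{v \in s(e)} T_{v,(e,n)}$. By (L1) and (L2),
\[ t_{e,n}^\ast t_{f,m} = \delta_{ef} \delta_{nm} P_n. \]
Define $\varphi(p_v) = P_v$ and
\[
\varphi(s_e) = \begin{cases} \sum_{w \in r(e)} t_{e,w}, & r(e) \neq \emptyset, \\ t_{e,e} t_{e,e}^\ast, & r(e) = \emptyset. \end{cases}
\]
Then (HR1) and (HR2) hold, and $\varphi(s_e)\varphi(s_e)^\ast = \sum_{n \in \bar r(e)} t_{e,n} t_{e,n}^\ast$. For a non-sink $v$ we obtain
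\[ P_v \sum_{e : v \in s(e)} \varphi(s_e)\varphi(s_e)^\ast = \sum_{y \sim v} \sum_{v' \sim y} T_{vy} T_{yv'} = P_v, \]
which is (HR3). So $\varphi$ defines a $\ast$-homomorphism into $PAP$.

We have $T_{v,(e,w)} = P_v \varphi(s_e) P_w$ for $w \in r(e)$. If $r(e) = \emptyset$, then $(e,e)$ is the only vertex with label $e$. A word in $PAP$ can therefore pass through this label only by a factor $T_{v,(e,e)} T_{(e,e),v'} = P_v \varphi(s_e) P_{v'}$. Hence $\varphi$ is onto $PAP$.

Conversely, for $w \in r(e)$ and $r(f) = \emptyset$ consider
\begin{align*}
P_v &\mapsto p_v \otimes E_{00}, & T_{v,(e,w)} &\mapsto p_v s_e p_w \otimes E_{00}, \\
P_f &\mapsto s_f \otimes E_{ff}, & T_{v,(f,f)} &\mapsto p_v s_f \otimes E_{0f}.
\end{align*}
Relation (L2) holds for two vertices of the form $(e,n)$ by (HR1) and (HR2), and for two vertices in $E^0$ by (HR2) and (HR3). We obtain $\psi \colon A \to C^\ast(\Ha\Gamma) \otimes \cK$ with $\psi(\varphi(a)) = a \otimes E_{00}$, so $\varphi$ is injective.

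Finally, $P_f = t_{f,f}^\ast t_{f,f}$ and $t_{f,f} t_{f,f}^\ast \leq P$. This gives the last two claims.
\end{proof}

\begin{lemma} \label{lem_normal}
Let $\cG'$ be a normal form of $\cG$. Then $A(\cG')$ is isomorphic to a full corner of $A(\cG)$, in such a way that each $P_n$ of $A(\cG')$ corresponds to some $P_m$ of $A(\cG)$.
\end{lemma}

\begin{proof}
Choose a root in each tree and use the roots as the labels of $\cG'$. Let $\rho(n)$ be the root of the tree containing $n$. For an isolated edge $xy$, relation (L2) says only that $T_{xy}$ is a partial isometry from $P_{\ell(y)}$ onto $P_{\ell(x)}$. Multiplying along the trees gives partial isometries $U_n$ from $P_{\rho(n)}$ onto $P_n$, with $U_n = P_n$ for roots and $T_{xy} = U_{\ell(x)} U_{\ell(y)}^\ast$ for tree edges.

The assignment $P_n \mapsto P_n$, $T_{xy} \mapsto U_{\ell(x)}^\ast T_{xy} U_{\ell(y)}$ defines $\varphi \colon A(\cG') \to A(\cG)$. Inserting $P_n = U_n U_n^\ast$ between the letters of a word shows that its image is the corner cut out by the roots. This corner is full.

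Define $\psi \colon A(\cG) \to A(\cG') \otimes \cK(\ell^2 \Lambda)$ by $P_n \mapsto P_{\rho(n)} \otimes E_{nn}$ and
\[
T_{xy} \mapsto \begin{cases} P_{\rho(\ell(x))} \otimes E_{\ell(x)\ell(y)}, & xy \text{ is a tree edge}, \\ T_{xy} \otimes E_{\ell(x)\ell(y)}, & \text{otherwise}. \end{cases}
\]
For roots $m, n$ we have $\psi(\varphi(P_m a P_n)) = P_m a P_n \otimes E_{mn}$. Hence $\varphi$ is injective.
\end{proof}

\section{Bipartite Graphs without \texorpdfstring{$K_{2,3}$}{K23}}
\label{sec_bip}

We first recall Mulder's bound in the bipartite case, together with its short proof.

\begin{lemma}[\cite{Mu}] \label{lem_mulder}
Let $X$ be a connected bipartite $k$-regular graph in which any two distinct vertices have zero or two common neighbors. Then $X$ has at most $2^k$ vertices.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of vertices at distance $j$ from a fixed vertex. We claim that each $x \in X_j$ has at least $j$ neighbors in $X_{j-1}$. This is clear for $j \leq 1$. For $j \geq 2$ pick a neighbor $y \in X_{j-1}$. By induction, $y$ has at least $j-1$ neighbors $z \in X_{j-2}$. Each such $z$ has a second common neighbor $y_z \neq y$ with $x$, and $y_z \in X_{j-1}$. The common neighbors of $y$ and $y_z$ are exactly $x$ and $z$, so the $y_z$ are distinct. This proves the claim.

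Counting the edges between $X_{j-1}$ and $X_j$ gives $j |X_j| \leq (k-j+1) |X_{j-1}|$. Thus $|X_j| \leq \binom kj$.
\end{proof}

\begin{proposition} \label{prop_bip}
Let $G$ be a bipartite graph without a subgraph $K_{2,3}$. Then all irreducible representations of $A(G)$ are finite-dimensional. If $G$ is finite of maximal degree $d$, then their dimensions are at most $2^d$, and $A(G)$ has decomposition rank at most $d-1$.
\end{proposition}

\begin{proof}
Put $a_{xy} = T_{xy} T_{yx} \geq 0$, so that $\sum_{y \sim x} a_{xy} = P_x$.

\medskip
\noindent\underline{Step 1} (commutation relations). Let $y \neq z$ be neighbors of $x$. They have at most one further common neighbor $w$, and (L2) gives
\begin{equation} \label{eq_flip}
T_{yx} T_{xz} = \begin{cases} - T_{yw} T_{wz}, & \text{if $w$ exists}, \\ 0, & \text{otherwise}. \end{cases}
\end{equation}
Define a partial map $\tau_{xz}$ from $\cN(x)$ to $\cN(z)$ by $\tau_{xz}(z) = x$ and by $\tau_{xz}(y) = w$ whenever $w$ exists. In the latter case the common neighbors of $x$ and $w$ are exactly $y$ and $z$. Hence $\tau_{xz}$ is a partial bijection with inverse $\tau_{zx}$. We claim that
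\begin{equation} \label{eq_inter}
a_{xy} T_{xz} = \begin{cases} T_{xz}\, a_{z, \tau_{xz}(y)}, & \text{if $\tau_{xz}(y)$ is defined}, \\ 0, & \text{otherwise}. \end{cases}
\end{equation}
For $y = z$ this is trivial, and the second case follows from \eqref{eq_flip}. In the remaining case we apply \eqref{eq_flip} twice:
\[ T_{xy} T_{yx} T_{xz} = - T_{xy} T_{yw} T_{wz} = T_{xz} T_{zw} T_{wz}. \]
By \eqref{eq_inter}, the product $a_{xy} a_{xz}$ is either $0$ or $T_{xz}\, a_{z,\tau_{xz}(y)} T_{zx}$. It is thus self-adjoint, so for fixed $x$ the elements $a_{xy}$ commute.

\medskip
\noindent\underline{Step 2} (central elements). For $m \geq 1$, equation \eqref{eq_inter} and the adjoint of the same equation for $\tau_{zx}$ give
\[ \Big( \sum_{y \sim x} a_{xy}^m \Big) T_{xz} = T_{xz} \Big( \sum_{w \sim z} a_{zw}^m \Big). \]
Therefore $c_m = \sum_x \sum_{y \sim x} a_{xy}^m$ is a central multiplier of norm at most one.

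Let $\pi$ be an irreducible representation. Then $\theta_m := \pi(c_m)$ is a scalar. So $\pi$ factors through the quotient $B$ of $A(G)$ by the ideal generated by all $(c_m - \theta_m) P_x$. From now on we work in $B$.

A character of the commutative algebra $C^\ast(P_x, a_{xy} : y \sim x)$ is given by a function $\lambda \colon \cN(x) \to [0,1]$ with
\begin{equation} \label{eq_power}
\sum_{y \sim x} \lambda(y)^m = \theta_m \qquad \text{for all } m \geq 1.
\end{equation}
A finite multiset of positive numbers is determined by its power sums. Hence the multiset of non-zero values of a solution $\lambda$ of \eqref{eq_power} depends on neither $x$ nor $\lambda$. Let $k$ be its size. Note that $k \leq \deg x$ whenever $P_x \neq 0$ in $B$. For each $x$ there are only finitely many solutions. So $P_x$ is a finite sum of non-zero projections $F$ that satisfy $a_{xy} F = \lambda(y) F$ for a solution $\lambda$ depending on $F$.

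\medskip
\noindent\underline{Step 3} (the graph of lines). Fix such a projection $F \leq P_{x_0}$. We show that $\dim BF \leq 2^k$. Let $X$ be the set of one-dimensional subspaces of $B$ of the form
\[ L = \C b, \qquad b = T_{x_j x_{j-1}} \cdots T_{x_1 x_0} F \neq 0, \]
where $x_0 \sim x_1 \sim \dots \sim x_j$ and $j \geq 0$. These lines span a dense subspace of $BF$. We call $x = x_j$ the \emph{position} of $L$. It is determined by $P_x L = L$.

By \eqref{eq_inter} and induction on $j$, there is a function $\lambda_L$ with $a_{xy} b = \lambda_L(y) b$ for all $y \sim x$. It satisfies \eqref{eq_power}, so it has exactly $k$ non-zero values. From
\[ (T_{yx} b)^\ast (T_{yx} b) = \lambda_L(y)\, b^\ast b \]
we see that $T_{yx} L \neq 0$ if and only if $\lambda_L(y) \neq 0$. In that case $T_{xy} T_{yx} L = L$. Joining $L$ to the non-zero spaces $T_{yx} L$ therefore makes $X$ a connected $k$-regular graph. It is bipartite because $G$ is. Distinct neighbors of a line have distinct positions.

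Suppose that $L' \neq L''$ are neighbors of $L$, with positions $y \neq z$. Then $L' = T_{yx} T_{xz} L''$ is non-zero. By \eqref{eq_flip}, the second common neighbor $w$ of $y$ and $z$ exists, and $L' = T_{yw} T_{wz} L''$. Thus $T_{wz} L''$ is a common neighbor of $L'$ and $L''$ at position $w \neq x$. There is no third one, because common neighbors have distinct positions in $\cN(y) \cap \cN(z) = \{x, w\}$. Lemma \ref{lem_mulder} now gives $\dim BF \leq |X| \leq 2^k$.

Choose $F$ with $\pi(F) \neq 0$ and a unit vector $\xi = \pi(F)\xi$. Then $\pi(B)\xi = \pi(BF)\xi$ is dense in the representation space. Hence $\dim \pi \leq 2^k$.

\medskip
\noindent\underline{Step 4} (decomposition rank). Let $G$ be finite of maximal degree $d$. Then $k \leq d$, and $B = \sum_F BF$ is finite-dimensional. Since $\theta_1 = 1$ and $k \leq d$, the numbers $\theta_2, \dots, \theta_d$ determine all $\theta_m$ by Newton's identities. So the continuous map
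\[ \operatorname{Prim} A(G) \to \mathbb R^{d-1}, \qquad \ker \pi \mapsto (\pi(c_2), \dots, \pi(c_d)), \]
has finite fibers.

The subspace $\operatorname{Prim}_j A(G)$ of kernels of $j$-dimensional irreducible representations is locally compact, Hausdorff and second countable. A continuous map with finite fibers on a compact metrizable space cannot lower covering dimension. With the countable sum theorem this gives $\dim \operatorname{Prim}_j A(G) \leq d-1$, see \cite{En} for both facts. By \cite{Wi}, the decomposition rank of a separable subhomogeneous algebra is the maximum of the numbers $\dim \operatorname{Prim}_j$.
\end{proof}

\section{Reduction to the Core}
\label{sec_core}

Throughout this section $\cG = (G, \Lambda, \ell)$ is normal. We show that the inactive vertices contribute only a graph algebra, and then we analyze what is left.

\subsection{Elimination of Inactive Vertices}

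\begin{definition}[core]
The \emph{core} of $\cG$ is the labelled graph $\cC = (C, \Lambda_C, \ell)$, where $C$ consists of the edges of $G$ with two active ends together with these ends, and $\Lambda_C$ is the set of labels occurring in $C$.
\end{definition}

An inactive vertex $x$ has a unique neighbor $x^+$. By normality $x^+$ has degree at least two, so it is active. It is not exposed, since $x$ is inactive. Thus
\begin{equation} \label{eq_unique}
x^+ \text{ is the only active vertex with label } \ell(x^+).
\end{equation}
Let $\Phi$ be the directed graph with vertex set $\Lambda$ and with one edge from $\ell(x^+)$ to $\ell(x)$ for each inactive $x$. By \eqref{eq_unique} it is row-finite.

\begin{proposition} \label{prop_core}
The algebra $A(\cG)$ has an ideal $I$ that is Morita equivalent to $A(\cC)$, such that $A(\cG)/I$ is the graph $C^\ast$-algebra of a (possibly empty) subgraph of $\Phi$.
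\end{proposition}

\begin{proof}
\underline{Step 1} (a new presentation). For inactive $x$ and $n \in \Lambda$ put
\[ S_x = T_{x^+ x}, \qquad Q_n = P_n - \sum_{x :\, \ell(x^+) = n} S_x S_x^\ast. \]
We claim that (L1) and (L2) are equivalent to the following relations.
\begin{enumerate}[label=(\alph*)]
\item $S_x^\ast S_{x'} = \delta_{xx'} P_{\ell(x)}$ and $P_{\ell(x^+)} S_x = S_x$ for inactive $x, x'$.
\item $Q_n = 0$ if $n \notin \Lambda_C$ and $n$ is not a sink of $\Phi$.
\item The $Q_n$ with $n \in \Lambda_C$ and the $T_{yz}$ with $yz$ in $C$ satisfy the relations of $A(\cC)$.
\end{enumerate}

Assume (L1) and (L2). Let $x$ be inactive, $y$ active and $z \sim y$. Then $S_x^\ast T_{yz} = 0$ unless $(y,z) = (x^+, x)$. For $y \neq x^+$ this holds because the labels differ by \eqref{eq_unique}, and for $y = x^+$ it is (L2). Together with (L2) for the pair $(x,x)$ this gives (a). It also gives $T_{yz} = Q_{\ell(y)} T_{yz} Q_{\ell(z)}$ for the edges of $C$. By \eqref{eq_unique}, relation (L2) for a pair $(y,y)$ with $y$ active reads
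\begin{equation} \label{eq_gap}
Q_{\ell(y)} = \sum_{z \sim y,\ z \text{ active}} T_{yz} T_{zy}.
\end{equation}
A common neighbor of two distinct vertices is always active, so (c) follows. If $n$ is as in (b), then $n = \ell(x^+)$ for some $x^+$ without active neighbors, and \eqref{eq_gap} gives $Q_n = 0$.

Conversely, assume (a), (b) and (c). Then (L1) is clear. If $x$ is inactive, (L2) for a pair $(x,z)$ follows from (a) and from $S_x^\ast Q_n = 0$. For two distinct active vertices it follows from (c). For $y$ in $C$, equation \eqref{eq_gap} is part of (c). An active $y$ outside $C$ is of the form $x^+$, so $\ell(y) \notin \Lambda_C$ by \eqref{eq_unique}, and \eqref{eq_gap} follows from (b).

\medskip
\noindent\underline{Step 2} (the ideal). Let $B$ be the image of the map $A(\cC) \to A(\cG)$ given by (c). Put $Q = \sum_{n \in \Lambda_C} Q_n$, and let $I$ be the ideal generated by these $Q_n$. We have $Q S_x = 0$ and $B S_x = 0$. So the elements $S_\mu b S_\nu^\ast$, with paths $\mu, \nu$ in $\Phi$ and $b \in B \cup \{P_n : n \in \Lambda\}$, span a dense subspace of $A(\cG)$. It follows that $Q A(\cG) Q = B$, and this is a full corner of $I$.

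To see that $B \cong A(\cC)$, represent $A(\cC)$ faithfully on $\bigoplus_{n \in \Lambda_C} K_n$, where $K_n$ is the range of $P_n$. For $n \in \Lambda$ put $H_n = \bigoplus_\mu K_{r(\mu)}$, where $\mu$ runs over the paths in $\Phi$ of length $\geq 0$ from $n$ into $\Lambda_C$. On $\bigoplus_n H_n$, let $P_n$ project onto $H_n$ and let $S_x$ prepend the edge $x$. Let the $T_{yz}$ of the core act as given on the summands of length zero, and as zero elsewhere. Then (a), (b) and (c) hold, and $A(\cC)$ acts faithfully.

\medskip
\noindent\underline{Step 3} (the quotient). Modulo $I$, the elements in (c) vanish. What remains are the Cuntz--Krieger relations for $\Phi$, together with $P_n = 0$ for the sinks $n$ of $\Phi$ that lie in $\Lambda_C$. So $A(\cG)/I$ is the quotient of $C^\ast(\Phi)$ by an ideal generated by vertex projections. Such a quotient is the algebra of a subgraph \cite[Theorem 4.1]{BPRS}.
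\end{proof}

\subsection{The Core in the Absence of Obstructions}

A vertex that is active but not basic has degree one, and its neighbor is exposed. Therefore:
\begin{equation} \label{eq_basic}
\text{If (O2) does not occur, then every exposed active vertex is basic.}
\end{equation}

\begin{proposition} \label{prop_tame}
Assume that $\cG$ has no obstruction. Then all irreducible representations of $A(\cC)$ are finite-dimensional. If $\cG$ is finite with all degrees at most $d$, where $d \geq 2$, then $A(\cC)$ is subhomogeneous of decomposition rank at most $d-1$.
\end{proposition}

\begin{proof}
We work in $A = A(\cC)$. Call a label $n$ \emph{shared} if two distinct vertices $x, x'$ of $C$ carry it. These are basic by \eqref{eq_basic}. As (O4) does not occur, they are the only active vertices with label $n$. We attach a central projection $Z_n$ to each shared label.

\medskip
\noindent\underline{Case A} One of $x, x'$ is an end of a loop. Then $xx'$ is this loop. The projection $Z_n := P_n$ is central, and $Z_n A$ is generated by the unitary $T_{xx'}$.

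\medskip
\noindent\underline{Case B} Both have degree at least two. Since (O3) does not occur, both have degree two and lie on no $4$-cycle. Their neighbors are active because $x$ and $x'$ are exposed. Since (O2) does not occur, these neighbors are not exposed, so their labels are not shared.

Let $x_i y_i$, $i = 1, \dots, 4$, be the four edges at $x_1 = x_2 = x$ and $x_3 = x_4 = x'$. The $y_i$ need not be distinct. Put $V_i = T_{y_i x_i}$. Then
\begin{equation} \label{eq_V}
V_i^\ast T_{zw} = 0 \qquad \text{whenever } (z,w) \neq (y_i, x_i).
\end{equation}
Indeed, if $z \neq y_i$ the labels differ. If $z = y_i$, then $y_i$ is the only common neighbor of $x_i$ and $w$, and (L2) applies. Also by (L2),
\[ V_1 V_2^\ast = 0 = V_3 V_4^\ast, \qquad V_1^\ast V_1 + V_2^\ast V_2 = P_n = V_3^\ast V_3 + V_4^\ast V_4. \]
So the $V_i$ are partial isometries with mutually orthogonal ranges, and
\[ Z_n := P_n + \sum_{i=1}^4 V_i V_i^\ast \]
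is a projection. It commutes with all $P_m$ and acts as a unit on the $V_i$. By \eqref{eq_V} it annihilates the generators $T_{zw}$ of all other edges. Hence $Z_n$ is central, and $Z_n A$ is generated by the $V_i$.

The corner $P_n A P_n$ is full in $Z_n A$, and it is generated by its unit and the two projections $V_1^\ast V_1$ and $V_3^\ast V_3$. It is thus a quotient of $\C^2 *_\C \C^2$, which consists of the functions in $C([0,1], M_2)$ that are diagonal at the endpoints \cite{Pe}.

\medskip
In both cases $Z_n A$ is subhomogeneous of decomposition rank at most one. Let $J$ be the ideal generated by all $Z_n$. Obtain $C_0$ from $C$ by deleting the vertices with shared labels and then all isolated vertices. Every generator attached to a deleted vertex lies in $J$, so $A/J$ is a quotient of $A(C_0)$. Since (O1) does not occur, Proposition \ref{prop_bip} applies to $C_0$.

An irreducible representation of $A$ factors through $A/J$ or through some $Z_n A$, so it is finite-dimensional. If $\cG$ is finite, then $A$ is the direct sum of $A/J$ and the finitely many $Z_n A$, which gives the last claim.
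\end{proof}

\section{Obstructions and Non-Exactness}
\label{sec_obs}

We keep a normal labelled graph $\cG$ and write $A = A(\cG)$. Let $\cH$ be a separable infinite-dimensional Hilbert space.

\subsection{Models}

A \emph{model} of $G$ is a family of operators $T_{xy}$ ($x \sim y$) on $\cH$ with $T_{xy}^\ast = T_{yx}$ and $\sum_y T_{xy} T_{yz} = \delta_{xz} 1$. It gives a representation of $A$ on $\cH \otimes \ell^2 \Lambda$ by
\[ P_n \mapsto 1 \otimes E_{nn}, \qquad T_{xy} \mapsto T_{xy} \otimes E_{\ell(x)\ell(y)}. \]
Each corner $P_n A P_n$ then acts on $\cH$, and we use the same symbol for an element and its image. We need four constructions.

\begin{itemize}[leftmargin=*]
\item \emph{Standard models.} For each vertex $x$ choose isometries $S_{xy}$ ($y \sim x$) on $\cH$ with $\sum_y S_{xy} S_{xy}^\ast = 1$. Then $T_{xy} = S_{xy} S_{yx}^\ast$ is a model.
\item \emph{Sums.} A countable direct sum of (standard) models is a (standard) model. So if finitely many eigenvalues of given elements occur in various models, they all occur with infinite multiplicity in a single model.
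\item \emph{Twisting.} Given a vertex $x$ and a unitary $w$, replace all $T_{xy}$ by $w T_{xy}$ and all $T_{yx}$ by $T_{yx} w^\ast$. The result is a model.
\item \emph{Planting.} Let $T^0$ be a model of a subgraph $G_0$, and take a standard model of $G$. For $x$ in $G_0$, let $V_x$ be an isometry onto the sum of the ranges of the $S_{xy}$ with $xy$ in $G_0$. Replace $T_{xy}$ by $V_x T^0_{xy} V_y^\ast$ on the edges of $G_0$. The result is a model of $G$, since $V_y^\ast S_{yz} = 0$ for $yz$ outside $G_0$.
\end{itemize}

For a basic vertex $x$ we fix a neighbor $z$ and define $R_x \in P_{\ell(x)} A P_{\ell(x)}$ by
\[
R_x = \begin{cases} T_{xz} T_{zx}, & \deg x \geq 2, \\ \frac14 (2 P_{\ell(x)} + T_{xz} + T_{zx}), & xz \text{ is a loop}. \end{cases}
\]
In a standard model, we can make $R_x$ equal to any projection $R$ of infinite rank and corank by changing only the isometries at $x$. In the first case $R_x = S_{xz} S_{xz}^\ast$, and in the second we take $S_{xz} = (2R - 1) S_{zx}$.

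\begin{lemma} \label{lem_rotate}
Let $a, b$ be self-adjoint operators on $\cH$. Assume that $a$ has three and $b$ has two distinct eigenvalues of infinite multiplicity. Then $D$ is a quotient of $C^\ast(1, a, w b w^\ast)$ for some unitary $w$.
\end{lemma}

\begin{proof}
Represent $D$ faithfully and unitally on a separable space $K$. Let $\alpha \in \C^3$ and $\beta \in \C^2$ be the elements of $D$ whose coordinates are the given eigenvalues. They generate $D$ as a unital algebra. The operators $a$ and $b$ are unitarily equivalent to $\alpha \oplus a'$ and $\beta \oplus b'$, with $a'$ and $b'$ acting on infinite-dimensional spaces. So we may write $\cH = K \oplus K^\perp$ and choose $w$ such that $K$ reduces $a$ and $w b w^\ast$, with restrictions $\alpha$ and $\beta$. Restriction to $K$ is the required surjection.
\end{proof}

\begin{lemma} \label{lem_witness}
Let $y$ be exposed and let $yy'$ be an edge which is not a loop. There is a self-adjoint $c \in P_{\ell(y)} A P_{\ell(y)}$ with the following properties.
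\begin{enumerate}
\item In some standard model, $S_{yy'}^\ast c S_{yy'}$ has the eigenvalues $0$ and $1$, and also the eigenvalue $\frac12$ if $\deg y \geq 2$.
\item In every standard model, $c$ is unchanged when $S_{yy'}$ or $S_{y'y}$ is multiplied on the right by a unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
Unwinding the definition of exposed vertices gives a sequence
\[ y = y_0,\ x_1,\ y_1,\ x_2,\ \dots,\ y_{k-1},\ x_k \qquad (k \geq 1) \]
with these properties: $x_i \neq y_{i-1}$ and $\ell(x_i) = \ell(y_{i-1})$ for all $i$; for $i < k$ the vertex $x_i$ is not basic and $y_i$ is its neighbor; and $x_k$ is basic. By normality, $\deg y_i \geq 2$ for $1 \leq i < k$. Choose such a sequence with minimal $k$.

Suppose that $\ell(y_j) = \ell(y_i)$ for some $j < i$. If $y_j = y_i$, we can omit the part between them. If $y_j \neq y_i$, we can end the sequence with $x_{j+1} := y_i$. Both contradict minimality. So the labels $\ell(y_i)$ are distinct, and hence all $2k$ vertices are distinct. Put
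\[ W = T_{y_{k-1} x_{k-1}} \cdots T_{y_1 x_1}, \qquad c = W^\ast R_{x_k} W, \]
where $W = P_{\ell(y)}$ if $k = 1$.

Ad (1): In a standard model $V = W S_{yy'}$ is an isometry, because $x_1, \dots, x_{k-1}$ have degree one. It does not depend on the isometries at $x_k$. So we may keep $V$ fixed and prescribe $R = R_{x_k}$, and then $S_{yy'}^\ast c S_{yy'} = V^\ast R V$. Take orthonormal vectors $\xi_0, \xi_1, \xi_2$, and let $R$ annihilate $V\xi_0$ and fix $V\xi_1$. If $\deg y \geq 2$, there is a unit vector $\eta \perp V\cH$. In this case let $R$ also fix $V\xi_2 + \eta$ and annihilate $V\xi_2 - \eta$. Then $V^\ast R V \xi_2 = \frac12 \xi_2$.

Ad (2): The change affects only $T_{yy'}$ and $T_{y'y}$. These do not occur in $W$, since $y$ differs from all $x_i$ and $y_i$ with $i \geq 1$. The operator $R_{x_k}$ is unchanged as well, because it is either the range projection of one of the isometries or built from a loop.
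\end{proof}

\subsection{The Four Obstructions}

\begin{proposition} \label{prop_wild}
If $\cG$ has an obstruction, then $D$ is a subquotient of $P_n A P_n$ for some label $n$.
\end{proposition}

\begin{proof}
\underline{Case A} (O1) occurs. Let $x, x'$ have the common neighbors $y_1, y_2, y_3$. Represent $D$ faithfully and unitally on $\cH$. Let $h_1 = \frac1{10}(1,2,3) \in \C^3$ and $h_2 = \frac1{10}(1,2) \in \C^2$. These generate $D$, and $h_3 = 1 - h_1 - h_2 \geq \frac12$.

The row $(h_1^{1/2}, h_2^{1/2}, h_3^{1/2})$ is a coisometry $\cH^3 \to \cH$ with infinite-dimensional kernel. It is therefore the first row of a unitary $\cH^3 \to \cH^2$, whose entries form a model of $K_{2,3}$. After planting it we have $T_{xy_i} T_{y_i x} = V_x h_i V_x^\ast$. These operators generate a copy of $D$.

\medskip
\noindent\underline{Case B} (O2) occurs at the edge $xy$. By normality we may assume $\deg y \geq 2$. Let $c_x$ and $c_y$ be given by Lemma \ref{lem_witness} for the two ends. Taking sums, we find a standard model in which
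\[ a = S_{yx}^\ast c_y S_{yx} \qquad \text{and} \qquad b = S_{xy}^\ast c_x S_{xy} \]
satisfy the hypotheses of Lemma \ref{lem_rotate}. With the unitary $w$ from that lemma, replace $S_{xy}$ by $S_{xy} w^\ast$. This leaves $c_x$ and $c_y$ unchanged. In the new model, the three elements
\[ q = T_{yx} T_{xy}, \qquad q c_y q, \qquad T_{yx} c_x T_{xy} \]
of $P_{\ell(y)} A P_{\ell(y)}$ act as $S_{yx} S_{yx}^\ast$, $S_{yx} a S_{yx}^\ast$ and $S_{yx} w b w^\ast S_{yx}^\ast$. So the algebra they generate has $D$ as a quotient.

\medskip
\noindent\underline{Case C} (O3) or (O4) occurs, but (O2) does not. By \eqref{eq_basic}, active vertices that share a label are basic. In each of the following subcases we name a basic vertex $x'$ with label $n$, and a self-adjoint $a \in P_n A P_n$ that has three distinct eigenvalues in suitable models.

Case C1. An exposed vertex $x$ has three neighbors $y_1, y_2, y_3$. Let $x' \neq x$ be active with the same label, and put $a = T_{xy_1} T_{y_1 x} + 2\, T_{xy_2} T_{y_2 x}$. In a standard model $a$ has the eigenvalues $0, 1, 2$.

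Case C2. An exposed vertex $x$ lies on a $4$-cycle that contains the edge $xy$. Choose $x'$ as before and put $a = T_{xy} T_{yx}$. A standard model gives the eigenvalues $0$ and $1$. The entries of the unitary $\frac1{\sqrt2} \left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$ form a model of the $4$-cycle, and planting it gives the eigenvalue $\frac12$.

Case C3. Three active vertices share a label, and one of them, $x$, is an end of a loop $xz$. Let $x'$ be one of the three that is not an end of this loop, and put $a = R_x$. Models with $T_{xz} = -1, i, 1$ give the eigenvalues $0, \frac12, 1$.

Case C4. Three vertices $x_1, x_2, x'$ of degree at least two share a label. Put $a = R_{x_1} + 2 R_{x_2}$. Prescribing $R_{x_1}$ and $R_{x_2}$ in a standard model gives the eigenvalues $0, 1, 2$.

In all four subcases, $b = R_{x'}$ has the eigenvalues $0$ and $1$ in some model. Taking sums, we find a model in which Lemma \ref{lem_rotate} applies to $a$ and $b$, and we let $w$ be the unitary it provides. Twist by $w$ at $x'$. If $x'$ is an end of a loop, twist by $w$ at the other end too. This replaces $b$ by $w b w^\ast$. It does not change $a$, since a product $T_{uv} T_{vu}$ is affected only by twisting at $u$, and the loop in Case C3 is not touched. Hence $D$ is a quotient of $C^\ast(P_n, a, R_{x'})$.
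\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm_lab}]
By Lemma \ref{lem_normal} we may assume that $\cG$ is normal.

Ad (1): The ideal $I$ of Proposition \ref{prop_core} is of type I by Proposition \ref{prop_tame}. Separable type I algebras are nuclear and satisfy the UCT, and so do graph algebras \cite{KP}. The class of separable nuclear algebras with the UCT is closed under extensions.

Ad (2): The graph $\Phi$ is finite, and by Proposition \ref{prop_tame} the ideal $I$ is Morita equivalent to a subhomogeneous algebra of decomposition rank at most $d-1$. Nuclear dimension is bounded by decomposition rank and is Morita invariant. Moreover,
\[ \dim_{\mathrm{nuc}} A \leq \dim_{\mathrm{nuc}} I + \dim_{\mathrm{nuc}} A/I + 1, \]
see \cite[Section 2]{WZ}. Every graph algebra has nuclear dimension at most two by \cite[Theorem B]{EFS}. This gives the bound $d+2$.

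Ad (3): This is Proposition \ref{prop_wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bip}]
Let $U$ be one side of $G$ and $P = \sum_{u \in U} P_u$. Proposition \ref{prop_corner} gives $C^\ast(G) \cong P A(G) P$. The element $\sum_{x \sim y} T_{xy}$, summed over ordered pairs, is a self-adjoint unitary that conjugates $P$ to $1-P$. Hence $A(G) \cong M_2(C^\ast(G))$.

If $G$ has no subgraph $K_{2,3}$, then nuclearity and both bounds follow from Proposition \ref{prop_bip}. Otherwise Theorem \ref{thm_lab}(3) applies.

By \cite{S2}, $C^\ast(Q_d)$ is the algebra of continuous functions from the $(d-1)$-simplex to $M_{2^{d-1}}$ that satisfy certain block diagonal conditions on the boundary. It therefore has the quotient $C(\Delta, M_{2^{d-1}})$ for a smaller $(d-1)$-simplex $\Delta$ in the interior. So both bounds are attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
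Everything that does not involve condition (3) follows from Theorem \ref{thm_lab} and Proposition \ref{prop_corner}. This includes the locally finite case. Let now $\Ha\Gamma$ be finite.

(2) $\Rightarrow$ (3): The labelled graphs $\cG(\Ha\Gamma_i)$ are normal. For $i = 1, 2$ the underlying graph is $K_{2,3}$. For $i = 3, 4$ it is a $4$-cycle on which two vertices carry the label $w$, so (O3) occurs. Hence none of the four algebras $C^\ast(\Ha\Gamma_i)$ is exact, and Theorem \ref{thm_SW}(1) gives (3).

(3) $\Rightarrow$ (1): Take $\Ha\Delta \leq \Ha\Gamma$ as in Theorem \ref{thm_SW}(2). It has no forbidden minor, so it is undirected. Then distinct vertices of $\cG(\Ha\Delta)$ have distinct labels. The same holds in a normal form, so no vertex is exposed. A subgraph $K_{2,3}$ would give the minor $\Ha\Gamma_1$ or $\Ha\Gamma_2$, by deleting all other edges and then all other vertices of $\Ha\Delta$. So there is no obstruction. Thus $C^\ast(\Ha\Delta)$ is nuclear, and so is $C^\ast(\Ha\Gamma)$.
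\end{proof}

\section{Examples}
\label{sec_exa}

\begin{example}
Let $e_1, \dots, e_m$ be edges with range $\{w\}$ and pairwise disjoint sources that avoid $w$ and have sizes $k_i \geq 2$. The algebra is Morita equivalent to the free product $\C^{k_1} *_\C \cdots *_\C \C^{k_m}$. The vertices $(e_i, w)$ are basic, and they are exposed if $m \geq 2$. By (O3) and (O4), the algebra is nuclear exactly when $m = 1$, or $m = 2$ and $k_1 = k_2 = 2$.

In the latter case pick $v \in s(e_1)$, and add an edge with range $\{v\}$ whose source consists of two new vertices. Now both $v$ and $(e_1, w)$ are exposed. So (O2) occurs and the algebra is no longer exact, although the labelled graph is a forest of maximal degree two.
\end{example}

\begin{example} \label{exa_code}
In \cite[Section 3]{S2} it is suggested that the corners $p_x C^\ast(G) p_x$ might be commutative for every $G$ without $K_{2,3}$. This is not so. Let $W \subset \Z_2^9$ be generated by $111111000$ and $000111111$. Let $G$ have vertex set $\Z_2^9/W$ and edges $x \sim x + e_i$, where the $e_i$ are the standard generators. All non-zero elements of $W$ have weight six. Hence $G$ is bipartite, and two distinct vertices have zero or two common neighbors.

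Take anticommuting self-adjoint unitaries $\gamma_1, \dots, \gamma_9$. Then $T_{x, x+e_i} = \frac13 \gamma_i$ is a model. The two generators of $W$ give closed walks at $x$, which act as non-zero multiples of $\gamma_1 \cdots \gamma_6$ and $\gamma_4 \cdots \gamma_9$. These two products anticommute.
\end{example}

\begin{example}
Let $(E, C)$ be a countable finitely separated graph in the sense of \cite{AG}. Form the labelled graph with vertex set $C \sqcup E^1$, with $X \sim e$ for $e \in X \in C$, and with labels $\ell(X) = s(X)$ and $\ell(e) = r(e)$ in $\Lambda = E^0$. Under $T_{Xe} \leftrightarrow e$, relations (L1) and (L2) are exactly the defining relations of the full algebra $C^\ast(E,C)$. So Theorem \ref{thm_lab} decides nuclearity and exactness of $C^\ast(E,C)$; compare \cite{D1, D2}. Here the underlying graph is a disjoint union of stars, so $4$-cycles play no role.
\end{example}

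\section{Problems}
\label{sec_pro}

We close with two questions that the results above leave open.

\begin{problem}
Determine the nuclear dimension and the $K$-theory of a nuclear hypergraph $C^\ast$-algebra. The hypercubes show that the bound $d+2$ in Theorem \ref{thm_lab} cannot be lowered below $d-1$. Proposition \ref{prop_core} suggests starting with the algebras $C^\ast(G)$ for graphs $G$ without $K_{2,3}$. Their spectra reflect difficult combinatorics, since every weighing matrix supported on $G$ yields a representation.
\end{problem}

\begin{problem}
Extend Theorem \ref{thm_main} to hypergraphs that are not locally finite, with a definition of $C^\ast(\Ha\Gamma)$ that includes all countable graphs and ultragraphs. Are nuclearity and exactness still equivalent?
\end{problem}

\end{document}
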